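\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\LL}{\mathcal L}
\def\a{\alpha} \def\b{\beta} \def\d{\delta} \def\e{\varepsilon}
\def\s{\sigma} \def\t{\theta} \def\lm{\lambda} \def\ph{\varphi}

\begin{document}
\title{Small values of a linear form in three primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lm_1,\lm_2,\lm_3$ be non-zero real numbers, not all of one sign, with $\lm_1/\lm_2$ irrational, and let $\eta$ be real. We show that
\[
|\lm_1p_1+\lm_2p_2+\lm_3p_3+\eta|<(\max p_j)^{-\s}
\]
has infinitely many solutions in primes for every $\s<9/28$. This improves the exponent $2/9$ of Matom\"aki (2010), and also the exponent $1/4$ that Baker and Harman (1982) obtained on the generalized Riemann hypothesis.
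\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\lm_1,\lm_2,\lm_3$ be non-zero real numbers, not all of one sign, with $\lm_1/\lm_2$ irrational, and let $\eta$ be real. Denote by $\xi$ the supremum of those $\s>0$ such that, for every choice of these coefficients, infinitely many triples of primes satisfy
\begin{equation}\label{eq1.1}
|\lm_1p_1+\lm_2p_2+\lm_3p_3+\eta|<(\max p_j)^{-\s}.
\end{equation}

\begin{thm}\label{thm1}
Let $0<\s<9/28$. Then \eqref{eq1.1} has infinitely many solutions in primes. More precisely, for an unbounded set of $N$, the number of solutions with $\max p_j\le N$ is
\[
\gg N^{2-\s}(\log N)^{-3}.
\]
If $\lm_1/\lm_2$ is algebraic, this lower bound holds for all large $N$.
\end{thm}

Thus $\xi\ge 9/28=0.3214\ldots$. Solubility with a fixed positive number on the right of \eqref{eq1.1} goes back to Schwarz \cite{sch}, and with a negative power of $\log\max p_j$ to A.~Baker \cite{ab}. Vaughan \cite{vau1} proved that $\xi\ge1/10$. This was raised to $1/6$ by R.~C.~Baker and Harman \cite{bh}, to $1/5$ by Harman \cite{har2}, and to $2/9=0.2222\ldots$ by Matom\"aki \cite{mat}, whose bound has been the best known. On the generalized Riemann hypothesis (GRH), Baker and Harman \cite{bh} obtained $\xi\ge1/4$.

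If $(\lm_1,\lm_2,\lm_3)=(\gamma,1,-1)$, a solution of \eqref{eq1.1} gives a prime with
\begin{equation}\label{eq1.2}
\|\gamma p+\eta\|<p^{-\s},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. So \eqref{eq1.1} is at least as hard as \eqref{eq1.2}, apart from the degenerate case in which some $\gamma p+\eta$ is an integer. For \eqref{eq1.2} with general $\eta$, Vaughan \cite{vau2} reached the exponent $1/4$, Harman \cite{har1} reached $3/10$, and after further work on the sieve Jia \cite{jia} reached $9/28$. A recent preprint of Li \cite{li} gives $28/87=0.3218\ldots$. We prove for \eqref{eq1.1} Type I and Type II estimates in exactly the ranges on which these results rest, so the same sieve decompositions apply. For $\s<2/7$ we carry out the sieve in full. For $2/7\le\s<9/28$ we quote Jia's decomposition, with its numerical integration, as Lemma \ref{lem11}.

We use the Davenport--Heilbronn method. If one of the three exponential sums is bounded pointwise and the other two in mean square, then a bound $X^{1-\s}$ for a sum of length $X$ leads to the exponent $\s$. At a typical point even GRH is only known to give $X^{3/4+\e}$. We use instead the periodicity of the sums. Take $\lm_1=1$, and let $T(\a)$ be a Type I or Type II sum in the first variable. The sum over $p_2$ has period $\ph=1/|\lm_2|$, so it is enough to estimate
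\begin{equation}\label{eq1.3}
\sum_{j}|T(\b+j\ph)|^2
\end{equation}
uniformly in $\b$, where $j$ takes about $X^\s$ values. For Type II sums we keep $j$ inside Cauchy's inequality and combine it with a summation variable by means of the divisor bound. For the frequencies $j\gamma$ arising in \eqref{eq1.2} this device is due to Vaughan \cite{vau2}, and R.~C.~Baker \cite[Section 4]{rcb} uses it for polynomials. We show that it survives an arbitrary shift $\b$, provided that the points $\b+j\ph$ are sorted by the quality of their rational approximations. The well approximable points, where $T$ can be large, are rare on the progression attached to $p_3$. This is shown by a lattice point argument, once the variable to be sieved has been chosen to suit the scale $X$.

Our notation is as follows. We put $e(t)=e^{2\pi it}$ and $\LL=\log X$, and $y\sim Y$ means $Y<y\le2Y$. A sequence is \emph{divisor-bounded} if its $n$th term is $O(\tau(n)^B)$ for some fixed $B$. Statements containing $\e$ or $A$ hold for all $\e>0$ and $A>0$. Implied constants may depend on $\e$, $A$, $B$ and the fixed parameters, but not on $X$ or $\b$. We fix $0<\s<\t<1/3$, take $X$ large, and put
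\[
\d=\frac{\t-\s}3,\qquad L=X^{\s+\d}=X^{\t-2\d},\qquad Q=LX^{\d}.
\]
Note that $Q^2=LX^\t$. Only in Section \ref{sec6} is the value of $\t$ specified.

\section{Rational approximations}\label{sec2}

For non-zero real $\mu,\nu$, let
\[
h(\mu,\nu)=\min_{m,n}\ \max\bigl(|m|,\ |n|,\ LX|m\mu-n\nu|\bigr),
\]
where $m$ and $n$ run over the non-zero integers. Call $X$ \emph{good} if $h(\lm_1,\lm_2)\ge Q^2$.

\begin{lem}\label{lem1}
\begin{enumerate}
\item[(i)] There are arbitrarily large good $X$. If $\lm_1/\lm_2$ is algebraic, all large $X$ are good.
\item[(ii)] If $X$ is good, then $h(\lm_1,\lm_3)\ge Q/2$ or $h(\lm_2,\lm_3)\ge Q/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $q$ be the denominator of a convergent to $\lm_1/\lm_2$, and let $X=q^{3/2}$. For $0<|m|<q$ we have $\|m\lm_1/\lm_2\|\ge1/(2q)$. Hence
\[
h(\lm_1,\lm_2)\gg\min(X^{2/3},LX^{1/3}),
\]
and $X$ is good when $q$ is large, because $\t<1/3$. In the algebraic case Roth's theorem gives
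\[
LX|m\lm_1-n\lm_2|\gg X^{1-\t-\e}\qquad(0<|m|<Q^2),
\]
and $Q^2<X^{2\t}$, where $2\t<1-\t$.

(ii) For $i=1,2$, let $m_i,n_i$ attain the minimum defining $h(\lm_i,\lm_3)$. Since
\[
m_1n_2\lm_1-m_2n_1\lm_2=n_2(m_1\lm_1-n_1\lm_3)-n_1(m_2\lm_2-n_2\lm_3),
\]
we have $h(\lm_1,\lm_2)\le2h(\lm_1,\lm_3)h(\lm_2,\lm_3)$.
\end{proof}

From now on $X$ is good. Interchanging $\lm_1$ and $\lm_2$ if necessary, and then dividing all four coefficients by $\lm_1$, we may suppose that
\begin{equation}\label{eq2.1}
\lm_1=1,\qquad h(1,\lm_2)\gg Q^2,\qquad h(1,\lm_3)\gg Q.
\end{equation}
The interchange depends on $X$, but there are only two cases, so the implied constants are uniform. Let
\[
\ph_i=1/|\lm_i|\quad(i=2,3),\qquad J=(|\lm_2|+|\lm_3|)L+1.
\]

For real $\a$ we define
\[
H(\a)=\min_{s\in\mathbb N}\ \max(s,\ X\|s\a\|).
\]
Choose $s$ attaining the minimum and an integer $a$ nearest to $s\a$. Then $(a,s)=1$, since a common factor could be divided out. We call $a/s$ the fraction \emph{attached} to $\a$.

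\begin{lem}\label{lem2}
In each of the following cases there are coprime $a,r$ with $|\a-a/r|\le r^{-2}$ and $r$ in the range shown.
\begin{enumerate}
\item[(i)] $\a$ arbitrary, $H(\a)\le r\le X/H(\a)$. In particular $H(\a)\le X^{1/2}$.
\item[(ii)] $\a=\ph_2$, $Q^2\ll r\ll LX/Q^2$.
\item[(iii)] $\a=\ph_3$, $Q\ll r\ll LX/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $R\ge1$, Dirichlet's theorem gives coprime $a,r$ with $1\le r\le R$ and $|r\a-a|<1/R$. For (i) take $R=X/H(\a)$. Then $X\|r\a\|<H(\a)$, which forces $r\ge H(\a)$.

For (ii) and (iii) write the relevant bound in \eqref{eq2.1} as $h(1,\lm_i)\ge cG$, with $G=Q^2$ or $Q$. Take $R=|\lm_i|LX/(cG)$. Then $a\ne0$ and $LX\bigl|r-a|\lm_i|\bigr|<cG$, so that $\max(r,|a|)\ge cG$. As $|a|\ll r$, we obtain $r\gg G$.
\end{proof}

\begin{lem}\label{lem3}
Suppose that $|\a-a/r|\le r^{-2}$, $(a,r)=1$ and $r\le X^2$. Let $1\le M,Y\le X$, let $\b$ be real, and let $I$ be an interval of length $U$. Then
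\begin{align}
\sum_{m\in I}\min\bigl(M,\|m\a+\b\|^{-1}\bigr)&\ll\Bigl(\frac Ur+1\Bigr)(M+r)\LL,\label{eq2.2}\\
\sum_{y\le Y}\min\Bigl(\frac Xy,\|y\a\|^{-1}\Bigr)&\ll\Bigl(\frac Xr+Y+r\Bigr)\LL.\label{eq2.3}
\end{align}
Moreover, for every real $\a$ and $X'\asymp X$,
\begin{equation}\label{eq2.4}
\sum_{p\le X'}(\log p)e(\a p)\ll\bigl(XH(\a)^{-1/2}+X^{4/5}\bigr)\LL^4.
\end{equation}
\end{lem}

\begin{proof}
As $m$ runs over $r$ consecutive integers, any arc of length $1/r$ modulo one contains $O(1)$ of the points $m\a+\b$. This gives \eqref{eq2.2}. For \eqref{eq2.3} see \cite[Lemma 2.2]{vau3}. By \cite[Theorem 3.1]{vau3}, the sum in \eqref{eq2.4} is
\[
\ll(Xr^{-1/2}+X^{4/5}+X^{1/2}r^{1/2})\LL^4,
\]
and we take $r$ from Lemma \ref{lem2}(i).
\end{proof}

The next lemma limits the number of well approximable points on a progression. The saving $X^{-\d}$ in it is essential in Section \ref{sec5}.

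\begin{lem}\label{lem4}
Let $\ph=\ph_2$ or $\ph_3$, let $K\ge1$, and let $\b$ be real. Then
\[
\#\{|j|\le J:H(\b+j\ph)\le K\}\ll X^\e\min(L,\ 1+KX^{-\d}).
\]
\end{lem}

\begin{proof}
The bound $O(L)$ is trivial, and it suffices when $K>Q$. Let $K\le Q$, so that
\begin{equation}\label{eq2.5}
K^2L/X\le X^{3\t-1-4\d}\le X^{-\d}.
\end{equation}
To each $j$ being counted we assign the integer vector $(s,sj,a)$, where $a/s$ is attached to $\b+j\ph$. These vectors are distinct. They lie in the symmetric convex body
\[
|u|\le K,\qquad|v|\le KJ,\qquad|u\b+v\ph-t|\le K/X
\]
in $(u,v,t)$-space, whose volume is $V=8K^3J/X$.

Suppose that three of the vectors are linearly independent. By Blichfeldt's inequality \cite{bli}, a convex body of volume $V$ in $\mathbb R^3$ whose integer points are not coplanar contains at most $6V+3$ of them. By \eqref{eq2.5} this is $O(1+KX^{-\d})$.

Otherwise the vectors lie in a plane through the origin. We may assume that there are at least two, arising from $j_1\ne j_2$. Their vector product $(C_1,C_2,C_3)$ has
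\[
C_3=s_1s_2(j_2-j_1),\qquad0<|C_3|\le2K^2J.
\]
Each of our vectors satisfies $C_1s+C_2sj+C_3a=0$. Since $(a,s)=1$, it follows that $s\mid C_3$. Thus only $O(X^\e)$ values of $s$ occur.

For a given $s$, the integer $m=sj$ satisfies $|m|\le KJ$ and $\|m\ph+s\b\|\le K/X$. For either value of $\ph$, Lemma \ref{lem2} supplies a denominator with $Q\ll r\ll LX/Q$. By \eqref{eq2.2} with $M=X/K$, the number of such $m$ is
\[
\ll\frac KX\Bigl(\frac{KL}r+1\Bigr)\Bigl(\frac XK+r\Bigr)\LL
\ll\Bigl(1+\frac{KL}Q+\frac{K^2L}X\Bigr)\LL\ll(1+KX^{-\d})\LL.\qedhere
\]
\end{proof}

\section{Type I sums}\label{sec3}

By a \emph{Type I sum} we mean
\[
T(\a)=\sum_{y\le Y}b_y\sum_{X/2<xy\le X}e(\a xy),\qquad Y\ll X^{1-\t},
\]
with $b_y$ divisor-bounded. In this section and the next, $\b$ is any real number, $K\ge1$, and
\[
\a_j=\b+j\ph_2,\qquad\mc J=\{|j|\le J:K\le H(\a_j)<2K\}.
\]

\begin{lem}\label{lem5}
For a Type I sum $T$ we have
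\begin{equation}\label{eq3.1}
\sum_{j\in\mc J}|T(\a_j)|^2\ll X^{2+\e}(K^{-1}+X^{-\t}).
\end{equation}
\end{lem}

\begin{proof}
Sum the geometric series in $x$, and apply \eqref{eq2.3} with $r$ as in Lemma \ref{lem2}(i). This gives
\[
T(\a_j)\ll X^{1+\e}(K^{-1}+X^{-\t})\qquad(j\in\mc J).
\]
By Lemma \ref{lem4}, $\#\mc J\ll X^\e\min(L,K)$. Since $(K^{-1}+X^{-\t})\min(L,K)\le2$, the result follows.
\end{proof}

\section{Type II sums}\label{sec4}

By a \emph{Type II sum} we mean
\[
T(\a)=\sum_{y\sim Y}b_y\sum_{X/2<xy\le X}c_x\,e(\a xy),\qquad X^\t\ll Y\ll X^{1-2\t},
\]
with $b_y$ and $c_x$ divisor-bounded. When $Y$ is near $X^\t$, the usual pointwise method saves at most $X^{\t/2}$ in such a sum. We obtain the same saving for the square root of the whole sum \eqref{eq1.3}, once the well approximable points are removed.

\begin{lem}\label{lem6}
The estimate \eqref{eq3.1} holds for a Type II sum $T$.
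\end{lem}

\begin{proof}
At the cost of a factor $X^\e$ we may suppose that $|b_y|\le1$ and $|c_x|\le1$. Write $M=X/Y$ and $t_j=\overline{T(\a_j)}$, and let $D$ be the left side of \eqref{eq3.1}. Then
\[
D=\sum_{x\le M}c_x\sum_{j\in\mc J}\ \sum_{\substack{y\sim Y\\X/2<xy\le X}}t_jb_y\,e(\a_jxy).
\]
Apply Cauchy's inequality to the sum over $x$, and expand the square. For fixed $y,y'$ the variable $x$ runs over a subinterval of $[1,M]$, so
\[
D^2\ll M\sum_{j,j'\in\mc J}|t_jt_{j'}|\sum_{y,y'\sim Y}\min\bigl(M,\|\a_jy-\a_{j'}y'\|^{-1}\bigr).
\]
Now $2|t_jt_{j'}|\le|t_j|^2+|t_{j'}|^2$ and $\sum_j|t_j|^2=D$. By symmetry,
\begin{equation}\label{eq4.1}
D\ll M\max_{j\in\mc J}E_j,\qquad E_j=\sum_{|j'|\le J}\ \sum_{y,y'\sim Y}\min\bigl(M,\|\a_jy-\a_{j'}y'\|^{-1}\bigr).
\end{equation}

Fix $j\in\mc J$. We have
\[
\a_jy-\a_{j'}y'=\a_ju+\ph_2v,\qquad u=y-y',\quad v=(j-j')y',
\]
where $|u|\le Y$ and $|v|\le4JY$. A pair $(u,0)$ arises from $O(Y)$ triples $(j',y,y')$, since it requires $j'=j$. A pair $(u,v)$ with $v\ne0$ arises from at most $\tau(|v|)$ triples, since $y'$ divides $v$ and then determines $j'$ and $y$. Therefore
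\begin{align}
E_j\ll{}&Y\sum_{|u|\le Y}\min\bigl(M,\|\a_ju\|^{-1}\bigr)\label{eq4.2}\\
&+X^\e\sum_{|u|\le Y}\ \sum_{|v|\le4JY}\min\bigl(M,\|\a_ju+\ph_2v\|^{-1}\bigr).\notag
\end{align}

By Lemma \ref{lem2}(i), $\a_j$ has an approximation with $K\le r\le X/K$. By \eqref{eq2.2}, the first sum over $u$ is
\[
\ll\Bigl(\frac Xr+Y+M+r\Bigr)\LL\ll\Bigl(\frac XK+X^{1-\t}\Bigr)\LL.
\]
For the sum over $v$ we use Lemma \ref{lem2}(ii), noting that $LX/Q^2=X^{1-\t}$. For each $u$, \eqref{eq2.2} bounds this sum by
\[
\ll\Bigl(\frac{LX}r+LY+M+r\Bigr)\LL\ll X^{1-\t}\LL.
\]
Here we have used both $M\ll X^{1-\t}$ and $LY\ll X^{1-\t}$. Thus \eqref{eq4.2} gives
\[
E_j\ll YX^{1+\e}(K^{-1}+X^{-\t}),
\]
and the lemma follows from \eqref{eq4.1}.
\end{proof}

\section{The Davenport--Heilbronn integral}\label{sec5}

Since $\lm_1=1$, at least one of $\lm_2,\lm_3$ is negative. Choose an index $i\in\{2,3\}$ with $\lm_i<0$ and put $X_i=2X/|\lm_i|$. For the other index put $X_i=X/(4|\lm_i|)$. Fix a smooth function $\psi\ge0$ with integral $1$, supported in $(-c_0,c_0)$, where $c_0$ is a small constant to be chosen in Section \ref{sec6}. For $X/2<n\le X$ define
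\[
a_n=4|\lm_2\lm_3|X^{\s-1}\sum_{p_2\le X_2}\sum_{p_3\le X_3}(\log p_2)(\log p_3)\,\psi\bigl(X^\s(n+\lm_2p_2+\lm_3p_3+\eta)\bigr)
\]
and $w_n=a_n-1$. For other $n$ put $a_n=w_n=0$. The normalization is such that
\begin{equation}\label{eq5.1}
4|\lm_2\lm_3|X^{\s-1}\int_0^{X_2}\!\!\int_0^{X_3}\psi\bigl(X^\s(n+\lm_2t_2+\lm_3t_3+\eta)\bigr)\,dt_3\,dt_2=1
\end{equation}
for $X/2<n\le X$. To see this, integrate first over the variable whose range is $2X/|\lm_i|$; that integral covers the whole support of $\psi$. For $i=2,3$ let
\[
S_i(\a)=\sum_{p\le X_i}(\log p)e(\lm_i\a p),\qquad V_i(\a)=\int_0^{X_i}e(\lm_i\a t)\,dt.
\]

\begin{lem}\label{lem7}
Let $F\ge0$ be bounded and measurable, and let $i=2$ or $3$. Then
\[
\int_{-L}^LF(\a)|S_i(\a)|^2d\a\ll X\LL\ \sup_\b\sum_{|j|\le J}F(\b+j\ph_i).
\]
\end{lem}

\begin{proof}
The intervals $[j\ph_i,(j+1)\ph_i)$ with $|j|\le J$ cover $[-L,L]$. The function $S_i$ has period $\ph_i$, and $\int_0^{\ph_i}|S_i|^2\ll X\LL$ by Parseval's identity.
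\end{proof}

Put $K_0=X^{\d/2}$.

\begin{lem}\label{lem8}
If $T$ is a Type I or Type II sum, then
\[
\int_{K_0/X<|\a|\le L}|T(\a)S_2(\a)S_3(\a)|\,d\a\ll X^{2-\d/4+\e}.
\]
\end{lem}

\begin{proof}
The range of integration is covered by the set
\[
\mf n=\{K_0/X<|\a|\le L:H(\a)<K_0\}
\]
together with $O(\LL)$ sets
\[
\mf m(K)=\{|\a|\le L:K\le H(\a)<2K\},\qquad K_0\le K\le X^{1/2}.
\]

Lemma \ref{lem7} with $i=2$, combined with Lemma \ref{lem5} or Lemma \ref{lem6}, gives
\[
\int_{\mf m(K)}|TS_2|^2d\a\ll X^{3+\e}(K^{-1}+X^{-\t}).
\]
Lemma \ref{lem7} with $i=3$, combined with Lemma \ref{lem4}, gives
\[
\int_{\mf m(K)}|S_3|^2d\a\ll X^{1+\e}\min(L,\ 1+KX^{-\d}).
\]
The product of these bounds is
\[
\ll X^{4+\e}(K^{-1}+X^{-\d}+LX^{-\t})\ll X^{4-\d/2+\e}.
\]
By Cauchy's inequality, the contribution of $\mf m(K)$ is acceptable.

On $\mf n$ the saving comes from $S_2$. Let $\a\in\mf n$ and $K'=H(\lm_2\a)$. Let $a/s$ and $a'/s'$ be attached to $\a$ and $\lm_2\a$ respectively. As $|\a|>K_0/X$, we have $a\ne0$; also $|a|\ll K_0L$. Now
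\[
s'a\lm_2-sa'=s'\lm_2(a-s\a)+s(s'\lm_2\a-a')\ll K_0K'/X.
\]
The right side is $o(1)$, since $K'\le X^{1/2}$. Hence $s'a$ and $sa'$ are both non-zero, and both are $O(K_0K'L)$. It follows that $h(1,\lm_2)\ll K_0K'L$, and \eqref{eq2.1} yields
\[
K'\gg\frac{Q^2}{K_0L}=\frac{X^\t}{K_0}.
\]
Since $\t<2/5$, we deduce from \eqref{eq2.4} that $|S_2(\a)|^2\ll K_0X^{2-\t+\e}$. The measure of $\mf n$ is $O(LK_0^2/X)$, so
\[
\int_{\mf n}|S_2|^2d\a\ll K_0^3LX^{1-\t+\e}=X^{1-\d/2+\e}.
\]
By Lemmas \ref{lem4} and \ref{lem7}, $\int_{\mf n}|S_3|^2d\a\ll X^{1+\e}$. Cauchy's inequality and the trivial bound $T\ll X^{1+\e}$ finish the proof.
\end{proof}

We can now prove the estimates that the sieve requires.

\begin{lem}\label{lem9}
Let $b_y$ and $c_x$ be divisor-bounded. Then
\begin{align}
\sum_{y\ll X^{1-\t}}b_y\sum_xw_{xy}&\ll X\LL^{-A},\label{eq5.2}\\
\sum_{X^\t\ll y\ll X^{1-2\t}}b_y\sum_xc_xw_{xy}&\ll X\LL^{-A}.\label{eq5.3}
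\end{align}
The constants in the ranges of $y$ are arbitrary but fixed.
\end{lem}

\begin{proof}
Split the sum in \eqref{eq5.3} into dyadic ranges of $y$. It then suffices to bound $\sum_nt_nw_n$, where $T(\a)=\sum_nt_ne(n\a)$ is a Type I or Type II sum. The $t_n$ are divisor-bounded, so
\begin{equation}\label{eq5.4}
T(\a)\ll X^{1+\e},\qquad\int_0^1|T(\a)|^2d\a\ll X\LL^{O(1)}.
\end{equation}
Let $\widehat\psi(\a)=\int\psi(t)e(-\a t)\,dt$, so that $|\widehat\psi|\le1$. By Fourier inversion and \eqref{eq5.1},
\[
\sum_nt_nw_n=\frac{4|\lm_2\lm_3|}X\int_{-\infty}^\infty T\,(S_2S_3-V_2V_3)\,e(\eta\a)\,\widehat\psi(\a X^{-\s})\,d\a.
\]
We must show that the integral is $O(X^2\LL^{-A})$.

Consider first $|\a|>K_0/X$. Since $V_i\ll|\a|^{-1}$, the term $V_2V_3$ contributes $O(X^{2+\e}/K_0)$. The term $S_2S_3$ contributes $O(X^{2-\d/4+\e})$ for $|\a|\le L$, by Lemma \ref{lem8}. For $|\a|>L$ it contributes $O(1)$, because $L=X^{\s+\d}$ and $\widehat\psi$ decays faster than any power.

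For $|\a|\le K_0/X$ we have
\begin{equation}\label{eq5.5}
S_i(\a)-V_i(\a)\ll X\LL^{-A}.
\end{equation}
When $|\a|\le\LL^{2A+8}/X$, this follows from the prime number theorem by partial summation. For the remaining $\a$ we have $V_i\ll|\a|^{-1}$, and \eqref{eq2.4} gives $S_i\ll X\LL^{-A}$, since $H(\lm_i\a)\ge X|\lm_i\a|$. Indeed, the denominator $s$ attached to $\lm_i\a$ is at most $X^{1/2}$, so that $\|s\lm_i\a\|=s|\lm_i\a|$.

Finally, write
\[
S_2S_3-V_2V_3=(S_2-V_2)S_3+V_2(S_3-V_3).
\]
Over $|\a|\le K_0/X$, the integrals of $|S_3|^2$ and $|V_2|^2$ are $O(X\LL)$. By \eqref{eq5.4}, \eqref{eq5.5} and Cauchy's inequality, this interval contributes $O(X^2\LL^{O(1)-A})$. As $A$ is arbitrary, the lemma is proved.
\end{proof}

\section{Application of the sieve}\label{sec6}

Let $P(u)$ be the product of the primes less than $u$, and put
\[
S(\mc A_m,u)=\sum_{(n,P(u))=1}a_{mn},\qquad S(\mc B_m,u)=\sum_{\substack{(n,P(u))=1\\X/2<mn\le X}}1.
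\]
We omit the suffix when $m=1$. Let $z=X^{1-3\t}$. We say that $m$ has \emph{Type II size} if
\[
X^\t\ll m\ll X^{1-2\t}\qquad\text{or}\qquad X^{2\t}\ll m\ll X^{1-\t}.
\]
In the second case the cofactor of $m$ in an integer from $(X/2,X]$ lies in the first range. So \eqref{eq5.3} covers both cases.

The following lemma is the standard basis of Harman's method \cite[Chapter 3]{har3}. We include a proof for our weighted sequence.

\begin{lem}\label{lem10}
\begin{enumerate}
\item[(i)] If $b_m$ is divisor-bounded, then
\[
\sum_{m\ll X^{1-\t}}b_m\bigl(S(\mc A_m,z)-S(\mc B_m,z)\bigr)\ll X\LL^{-A}.
\]
\item[(ii)] Let $k$ be fixed and let $b^{(1)},\ldots,b^{(k)}$ be divisor-bounded. Let $\mc R\subset\mathbb N^k$ be defined by $O(1)$ inequalities of the form $m_1^{e_1}\cdots m_k^{e_k}<C$ or $\le C$, with $e_i$ and $C$ real. Suppose that a fixed subproduct of $m_1\cdots m_k$ has Type II size throughout $\mc R$. Then
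\[
\sum_{(m_1,\ldots,m_k)\in\mc R}b^{(1)}_{m_1}\cdots b^{(k)}_{m_k}\,w_{m_1\cdots m_k}\ll X\LL^{-A}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the variables in a sum fall into two groups $\mathbf u$ and $\mathbf v$, each taking $O(X^{1+\e})$ values, and are linked by a condition $f(\mathbf u)<g(\mathbf v)$. List all the values of $f$ and $g$ in increasing order, and replace each value by its position in the list. We may thus suppose that $f$ and $g$ take integer values in $[1,X^2]$. The indicator function of the condition is then
\[
\int_0^1e(-\b f(\mathbf u))\,e(\b g(\mathbf v))\sum_{1\le l\le X^2}e(-l\b)\,d\b.
\]
So the condition can be removed at the cost of a factor $O(\LL)$. A non-strict inequality is handled by including $l=0$. After $O(1)$ such steps, (ii) follows from \eqref{eq5.3}.

In (i), the terms with $m>X^{2\t}$ are covered by \eqref{eq5.3}. The other terms equal
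\[
\sum_{m\le X^{2\t}}b_m\sum_{d\mid P(z)}\mu(d)\sum_nw_{mdn}.
\]
The part with $md\le X^{2\t}$ is covered by \eqref{eq5.2}. In the remaining part, list the prime factors of $d$ in decreasing order, and let $d_1$ be the shortest initial product with $md_1>X^{2\t}$. Then $md_1<X^{2\t}z=X^{1-\t}$, so $md_1$ has Type II size. Write $d=d_1d_2$ and group the variables as $(m,d_1)$ and $(d_2,n)$. The only condition linking the groups is that the greatest prime factor of $d_2$ (taken as $1$ if $d_2=1$) is less than the least prime factor of $d_1$. We remove it as above and apply \eqref{eq5.3}.
\end{proof}

Part (ii) allows us to replace $\mc A$ by $\mc B$ in a sum of terms $S(\mc A_{p_1\cdots p_k},p_k)$ with $p_k\ge z$, whenever a subproduct has Type II size. We simply write the sifted variable as a product of $O(1)$ primes.

To prove Theorem \ref{thm1} it suffices to show, for some $\t\in(\s,1/3)$ and all large good $X$, that
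\begin{equation}\label{eq6.1}
\sum_pa_p\gg X/\LL.
\end{equation}
Indeed, a triple of primes contributes $O(X^{\s-1}\LL^2)$ to this sum, so $\gg X^{2-\s}\LL^{-3}$ triples contribute. They have $\max p_j\le N=CX$, where $C$ depends only on the coefficients. With the original coefficients restored, the left side of \eqref{eq1.1} is at most $\max(|\lm_1|,|\lm_2|)c_0X^{-\s}$ for these triples. This is less than $N^{-\s}$ if $c_0$ is small enough. The theorem then follows from Lemma \ref{lem1}(i).

\begin{proof}[Proof of Theorem \ref{thm1} for $\s<2/7$]
Take $\t=2/7$, so that $z=X^{1/7}$. Two applications of Buchstab's identity give
\begin{align*}
\sum_pa_p&=S(\mc A,\sqrt{2X})\\
&=S(\mc A,z)-\sum_{z\le p<\sqrt{2X}}S(\mc A_p,z)+\sum_{z\le q<p<\sqrt{2X}}S(\mc A_{pq},q),
\end{align*}
where $q$ now denotes a prime. The same identity holds for $\mc B$. Lemma \ref{lem10}(i) applies to the first two terms. Lemma \ref{lem10}(ii) applies to the last sum, except on the set $\mc D$ of pairs for which none of $p$, $q$, $pq$ lies in
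\[
[X^{2/7},X^{3/7}]\cup[X^{4/7},X^{5/7}].
\]
Since $a_n\ge0$, we may drop the terms $S(\mc A_{pq},q)$ with $(p,q)\in\mc D$. This gives
\[
\sum_pa_p\ge\pi(X)-\pi(X/2)-\sum_{(p,q)\in\mc D}S(\mc B_{pq},q)+O(X\LL^{-A}).
\]
The pairs with $pq^2>X$ contribute $O(X\LL^{-2})$. By the prime number theorem and Buchstab's asymptotic formula \cite[Chapter 1]{har3}, the right side is $(1-I+o(1))X/(2\LL)$, where
\[
I=\iint\omega\Bigl(\frac{1-t_1-t_2}{t_2}\Bigr)\frac{dt_1\,dt_2}{t_1t_2^2}.
\]
Here $\omega\le1$ is Buchstab's function. The integral is over
\[
\tfrac17\le t_2<t_1\le\tfrac12,\qquad t_1+2t_2\le1,
\]
with none of $t_1$, $t_2$, $t_1+t_2$ in $[\frac27,\frac37]\cup[\frac47,\frac57]$.

This region consists of two triangles. The part with $t_1<2/7$ has vertices
\[
(\tfrac3{14},\tfrac3{14}),\quad(\tfrac27,\tfrac17),\quad(\tfrac27,\tfrac27)
\]
and area $1/196$. On it $t_1t_2\ge2/49$ and $t_2\ge1/7$. The part with $t_1>3/7$ has vertices
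\[
(\tfrac37,\tfrac27),\quad(\tfrac12,\tfrac3{14}),\quad(\tfrac12,\tfrac14)
\]
and area $1/784$. On it $t_2\ge3/14$. Hence
\[
I\le\frac1{196}\cdot\frac{343}2+\frac1{784}\cdot\frac73\Bigl(\frac{14}3\Bigr)^2=\frac78+\frac7{108}<1,
\]
and \eqref{eq6.1} follows.
\end{proof}

If $\s<1/4$ we may take $\t=1/4$ in this argument. Every $p$ in the last sum then has Type II size, nothing is dropped, and we obtain the asymptotic formula
\[
\sum_pa_p=\pi(X)-\pi(X/2)+O(X\LL^{-A}).
\]
For larger $\s$ we need a longer decomposition, which we quote.

\begin{lem}[Jia \cite{jia}]\label{lem11}
Let $\t=9/28$. Let $(a_n)$ be a non-negative sequence supported on $(X/2,X]$ for which both conclusions of Lemma \ref{lem10} hold. Then \eqref{eq6.1} holds.
\end{lem}

Jia writes out his argument for the set of integers that arises in \eqref{eq1.2}. It consists of applications of Buchstab's identity, after which each sum either is evaluated by one of these two formulae, or is non-negative and is dropped. The total loss is bounded by numerical integration, which we have not repeated. The argument depends on the sequence only through its Type I and Type II estimates. Ford and Maynard \cite[Table 1]{fm} record it, in their framework for general non-negative sequences, as the triple $(19/28,\,9/28,\,1/28)$.

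\begin{proof}[Proof of Theorem \ref{thm1} for $2/7\le\s<9/28$]
Take $\t=9/28$. Our sequence is non-negative, and Lemma \ref{lem10} holds for it, since $\s<\t<1/3$. Lemma \ref{lem11} now gives \eqref{eq6.1}.
\end{proof}

Lemma \ref{lem10} holds for every $\t<1/3$, so any improvement of the sieve in these ranges carries over to \eqref{eq1.1}. In particular, using the decomposition of Li \cite{li} in place of Lemma \ref{lem11} replaces $9/28$ by $28/87$ in Theorem \ref{thm1}.

\end{document}
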